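\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\NN}{\mathrm{NN}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\title{A short proof of normal approximation\\ for randomly weighted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the normal approximation theorem of Kanazawa, Trinh and Yogeshwaran for statistics of randomly weighted $d$-complexes. One argument yields both forms of their theorem, for randomized derivatives and for add-one costs. It uses only Stein's equation, a telescoping sum, and conditioning on the absence of two simplices. The resulting bound is also stronger: the term involving connection probabilities disappears, the constant is absolute, and the statistic need not be symmetric. As an application, we recover their central limit theorem for nearest face-weights, with a rate.
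\end{abstract}

\section{Introduction}

This article concerns Gaussian fluctuations in sparse random complexes with random weights. For weighted Erd\H{o}s--R\'enyi graphs, a general central limit theorem (CLT) was obtained by Cao \cite{Ca21} from Chatterjee's version of Stein's method \cite{Ch08,Ch14}. Kanazawa, Trinh and Yogeshwaran \cite{KTY} carried Cao's argument to $d$-dimensional complexes. Their main theorem, \cite[Theorem~2.3]{KTY}, bounds the distance of a statistic from normality in terms of how well its differences are approximated locally and how weakly these local approximations are correlated. It is thus a mean-field counterpart of the two-scale bounds of Lachi\`eze-Rey, Peccati and Yang \cite{LPY}. Our purpose is to give a simpler proof of that theorem.

Here is an example of what it yields. Give the $(d+1)$-subsets $\tau$ of $[n]=\{1,\dots,n\}$ independent exponential weights $w_\tau$ of mean $n$. The nearest face-weight of a $d$-subset $\sigma$, and the total of these weights, are
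\[
\NN(\sigma)\coloneqq\min_{\tau\supset\sigma}w_\tau
\quad\text{and}\quad
\NN_n\coloneqq\sum_\sigma\NN(\sigma).
\]
Let $\cN$ be a standard normal variable and $d_W$ the Wasserstein distance. The following is \cite[Theorem~1.1]{KTY}, supplemented with a rate.

\begin{thm}\label{thm:NN}
For each fixed $d\ge1$, as $n\to\infty$,
\[
\var(\NN_n)\sim\Bigl(1+\frac d2\Bigr)\binom nd
\quad\text{and}\quad
d_W\biggl(\frac{\NN_n-\E[\NN_n]}{\sqrt{\var(\NN_n)}},\cN\biggr)=O\biggl(\frac{(\log n)^4}{\sqrt n}\biggr).
\]
\end{thm}

We turn to the general theorem, in which each $d$-simplex is present with probability $p$. The proof in \cite{KTY} starts from \cite[Corollary~3.2]{Ch14}, which asks for covariances of products of randomized derivatives at two simplices $\tau$ and $\tau'$. Such a derivative vanishes outside an event of probability at most $2p$, so one has to work on the rare event that both $\tau$ and $\tau'$ appear. Each covariance is expanded into sixteen terms by splitting the derivatives into local parts and remainders. The purely local term is split again by the conditional covariance formula, and the effect of $\tau'$ on the neighbourhood of $\tau$ is controlled by a connection probability. A further comparison argument gives the add-one cost form, \cite[Theorem~2.5]{KTY}.

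Three changes remove these steps. First, we integrate out the indicator of $\tau$ in the covariance identity underlying Stein's method. This produces a deterministic factor $p$ and leaves add-one costs, so the rare events are gone from the outset. Second, we localize in $L^1$ before taking a variance, so only one covariance occurs for each pair $\tau,\tau'$. Third, we use the covariance hypothesis on randomized derivatives only in the case where $\tau$ and $\tau'$ are absent before resampling and present afterwards. That case is exactly a statement about add-one costs given that $\tau$ and $\tau'$ are absent. As this event has probability $1-O(p)$, the conditioning can be removed with no knowledge of the geometry of the complex.

Several ingredients have precedents. The telescoping and Taylor expansion in Lemma~\ref{lem:stein} are Chatterjee's \cite{Ch08}. Versions with a fixed order of the coordinates were given by Decreusefond and Halconruy \cite{DH19} and by Dung \cite{Du18}. Extracting the factor $p$ is the Bernoulli analogue of the Mecke formula, and it brings the bound close to those used on Poisson space, as in \cite{LPY}. Approximation in $L^1$ is also how variance terms are treated in the martingale proofs of stabilization CLTs \cite{Pe01,PY01}. Our contribution is to combine these with the third observation. We know of no earlier proof of the theorem besides that in \cite{KTY}; the later CLTs for other random graph models in \cite{SW24,JLS26} also use Chatterjee's bound. We assume no result from any of these papers, and quote only the two textbook inequalities \eqref{eq:textbook}.

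Section~\ref{sec:model} sets up the model, states the results and compares them with those of \cite{KTY}. Section~\ref{sec:appl} derives Theorem~\ref{thm:NN}. The proof of the general theorem is in Section~\ref{sec:proofs}, which does not depend on Section~\ref{sec:appl}.

\section{Model and main results}\label{sec:model}

The setting is that of \cite{KTY}. We omit most subscripts $n$, although all parameters except $d$ may depend on $n$.

\subsection{Preliminaries on weighted complexes}

Fix integers $n>d\ge1$. A \emph{$j$-simplex} is a subset of $[n]$ with $j+1$ elements. Let $I$ be the set of $d$-simplices and $N\coloneqq|I|=\binom n{d+1}$. By a \emph{face} of $\tau\in I$ we mean one of the $d+1$ simplices of dimension $d-1$ contained in it. A \emph{weighted $d$-complex} consists of all simplices of dimension less than $d$ together with some $d$-simplices, each of the latter carrying a nonnegative weight. For $B=(b_\tau)\in\{0,1\}^I$ and $W=(w_\tau)\in[0,\infty)^I$, the complex $\X_{(B,W)}$ contains $\tau$, with weight $w_\tau$, exactly when $b_\tau=1$.

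Let $H\colon[0,\infty)^2\to[0,\infty)$ be measurable. We call a measurable real function $f$ of weighted $d$-complexes \emph{$H$-Lipschitz} if, for every $\tau\in I$,
\begin{equation}\label{eq:lip}
|f(\X_{(B,W)})-f(\X_{(B',W')})|\le H(w_\tau,w'_\tau)
\quad\text{whenever $(B,W)$ and $(B',W')$ agree off $\tau$.}
\end{equation}
The Lipschitz condition of \cite{KTY} bounds the left-hand side, for arbitrary arrays, by the sum of $H(w_\eta,w'_\eta)$ over the $\eta$ with $b_\eta\ne b'_\eta$. It implies \eqref{eq:lip}, and still does so if the sum is extended to simplices at which only the weight changes.

\begin{df}
A \emph{path} of length $j$ in a weighted $d$-complex $\Y$ is a sequence $\sigma_0,\dots,\sigma_j$ of $(d-1)$-simplices whose unions $\sigma_{i-1}\cup\sigma_i$ are distinct $d$-simplices of $\Y$. The path is said to use these $d$-simplices. For $\tau\in I$ and $k\ge1$, the weighted $d$-complex $B_k(\tau,\Y)$ retains those $d$-simplices of $\Y$ that are used by a path of length at most $k$ starting at a face of $\tau$.
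\end{df}

A path that uses $\tau$ arrives at a face of $\tau$ and can be restarted there. Hence
\begin{equation}\label{eq:ball}
\text{if $\Y$ and $\Y'$ agree off $\tau$, then so do $B_k(\tau,\Y)$ and $B_k(\tau,\Y')$.}
\end{equation}
The general theorem needs no other fact about paths.

\subsection{Main results}

Let $b_\tau,b'_\tau,w_\tau,w'_\tau$ $(\tau\in I)$ be independent random variables. The indicators $b_\tau,b'_\tau$ are Bernoulli with parameter $p\in(0,1)$, and the weights $w_\tau,w'_\tau$ have a common law on $[0,\infty)$. The random complex is $\X\coloneqq\X_{(B,W)}$. For $F\subset I$, we form $\X^F$ by using $(b'_\eta,w'_\eta)$ instead of $(b_\eta,w_\eta)$ for all $\eta\in F$. For $\tau\notin F$, the complexes $\X^F+\tau$ and $\X^F-\tau$ arise from $\X^F$ by setting $b_\tau$ equal to $1$ and $0$, respectively.

\begin{df}
Fix $k\ge1$ and let $\tau\notin F$. The \emph{randomized derivative} and the \emph{add-one cost} are
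\[
\Delta_\tau f(\X^F)\coloneqq f(\X^F)-f(\X^{F\cup\{\tau\}})
\quad\text{and}\quad
D_\tau f(\X^F)\coloneqq f(\X^F+\tau)-f(\X^F-\tau).
\]
Their local versions are
\begin{align*}
L_\tau^F&\coloneqq f(B_k(\tau,\X^F))-f(B_k(\tau,\X^{F\cup\{\tau\}})),\\
\hat L_\tau^F&\coloneqq f(B_k(\tau,\X^F+\tau))-f(B_k(\tau,\X^F-\tau)).
\end{align*}
We abbreviate $V_\tau^F\coloneqq L_\tau^\emptyset L_\tau^F$ and $G_\tau^F\coloneqq\hat L_\tau^\emptyset\hat L_\tau^F$.
\end{df}

Write $\bfb_\tau\coloneqq(b_\tau,b'_\tau)$, $H_\tau\coloneqq H(w_\tau,w'_\tau)$ and
\[
\lambda\coloneqq np,\qquad M\coloneqq\E[H_\tau^4]^{1/4},\qquad
\sigma_n^2\coloneqq\var(f(\X)),\qquad Z\coloneqq\frac{f(\X)-\E[f(\X)]}{\sigma_n}.
\]
We always assume $\sigma_n>0$. The distances $d_W(Z,\cN)$ and $d_K(Z,\cN)$ are the suprema of $|\E[h(Z)]-\E[h(\cN)]|$ over $1$-Lipschitz functions $h$ and over indicators $h$ of half-lines, respectively. We consider two alternative conditions on constants $\delta,\rho\ge0$.

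\begin{itemize}
\item[(R)] For all disjoint $\tau,\tau'\in I$, all $F\subset I\setminus\{\tau\}$ and all $F'\subset I\setminus\{\tau'\}$,
\begin{align*}
\E[(\Delta_\tau f(\X)-L_\tau^\emptyset)^2\mid\bfb_\tau,b_{\tau'}]&\le\delta
&&\text{on }\{b_\tau+b'_\tau=1\},\\
\cov(V_\tau^F,V_{\tau'}^{F'}\mid\bfb_\tau,\bfb_{\tau'})&\le\rho
&&\text{on }\{b_\tau+b'_\tau=b_{\tau'}+b'_{\tau'}=1\}.
\end{align*}
\item[(A)] For all disjoint $\tau,\tau'\in I$ and all $F,F'\subset I\setminus\{\tau,\tau'\}$,
\[
\E[(D_\tau f(\X)-\hat L_\tau^\emptyset)^2\mid b_{\tau'}]\le\delta
\quad\text{and}\quad
\cov(G_\tau^F,G_{\tau'}^{F'})\le\rho.
\]
\end{itemize}

\begin{thm}\label{thm:main}
Let $f$ be $H$-Lipschitz with $M<\infty$, let $k\ge1$, and suppose that \textup{(R)} or \textup{(A)} holds. Then
\begin{equation}\label{eq:main}
d_W(Z,\cN)\le\frac{7n^d\lambda}{\sigma_n^2}\,\Theta^{1/2}+\frac{n^d\lambda M^3}{\sigma_n^3},
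\qquad\text{where}\quad
\Theta\coloneqq M^2\delta+\rho+M^4\,\frac{1+\lambda}n.
\end{equation}
\end{thm}

\begin{cor}\label{cor:K}
In the setting of Theorem~\ref{thm:main}, let $J\coloneqq1\vee\E[H_\tau^6]$ be finite. Then
\begin{equation}\label{eq:K}
d_K(Z,\cN)\le4\Bigl(\frac{n^d}{\sigma_n^2}\Bigr)^{1/2}
\Bigl[(J^{1/2}\delta^{1/2}+\rho)\lambda^2+J^{2/3}\,\frac{\lambda^2+\lambda^3}n\Bigr]^{1/4}
+\Bigl(\frac{n^d}{\sigma_n^2}\Bigr)^{3/4}\frac{J^{1/4}\lambda^{1/2}}{n^{d/4}}.
\end{equation}
\end{cor}

\begin{rem}[Comparison with \cite{KTY}]
Condition (R) is the definition of $\delta_{k,n}$ and $\rho_{k,n}$ in \cite[Theorem~2.3]{KTY}. That theorem also assumes that $f$ is invariant under relabelling the vertices. Its conclusion is \eqref{eq:K} with a constant depending on $d$ in place of $4$, and with the additional nonnegative terms
\[
J^{2/3}\gamma_{k,n}^{1/2}\lambda^2+J^{2/3}\lambda/n^d
\]
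inside the square brackets. Here $\gamma_{k,n}$ is the probability that two given disjoint $(d-1)$-simplices are joined in $\X$ by a path of length at most $k$. Likewise, \cite[Theorem~2.5]{KTY} is the same statement under (A), with $\gamma_{k,n}^{1/3}$ in place of $\gamma_{k,n}^{1/2}$; for invariant $f$, it is enough to check (A) for one pair $\tau,\tau'$. Corollary~\ref{cor:K} therefore contains both theorems. In both, the covariance bound $\rho$ is understood to be nonnegative, as it is tacitly in \cite[Section~4.4]{KTY}.
\end{rem}

\section{Application: nearest face-weights}\label{sec:appl}

As in \cite{KTY}, we truncate the weights at a logarithmic level. We then check (A) directly, with $k=1$.

\begin{proof}[Proof of Theorem~\ref{thm:NN}]
Let $n\ge2d$ and $m\coloneqq n-d$. Each $\NN(\sigma)$ is exponential with mean $n/m$. For $\sigma'\ne\sigma$, it is independent of $\NN(\sigma')$ unless $\sigma\cup\sigma'\in I$, which holds for $dm$ choices of $\sigma'$. For these, the two minima share exactly one weight, so
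\[
\P(\NN(\sigma)>ns,\ \NN(\sigma')>nt)=e^{-(m-1)s-mt}\qquad(0\le s\le t).
\]
Integration and symmetry give $\E[\NN(\sigma)\NN(\sigma')]=2n^2/(m(2m-1))$. The covariance is thus $n^2/(m^2(2m-1))$, and
\[
\var(\NN_n)=\binom nd\frac{n^2}{m^2}\Bigl(1+\frac{dm}{2m-1}\Bigr)\sim\Bigl(1+\frac d2\Bigr)\binom nd.
\]

Put $\alpha\coloneqq4d\log n$. The $d$-simplices of weight at most $\alpha$ form a random complex $\X$ as in Section~\ref{sec:model}, with $p=1-e^{-\alpha/n}$ and hence $\lambda\le\alpha$. For a weighted $d$-complex $\Y$, let
\[
f(\Y)\coloneqq\sum_\sigma\min\bigl(\{\alpha\}\cup\{w_\tau:\tau\text{ is a $d$-simplex of $\Y$ containing }\sigma\}\bigr).
\]
Then $\NN_n-f(\X)=\sum_\sigma(\NN(\sigma)-\alpha)_+$, and each summand has second moment $2(n/m)^2e^{-\alpha m/n}\le8n^{-2d}$. Hence $\|\NN_n-f(\X)\|_2\le3$. It follows that $\sigma_n^2\sim\var(\NN_n)$, and that $Z$ differs from the standardized $\NN_n$ by $O(n^{-d/2})$ in $L^2$.

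It remains to bound $d_W(Z,\cN)$. A change at $\tau$ affects only the $d+1$ summands of $f$ indexed by the faces of $\tau$, and these are determined by $B_1(\tau,\cdot)$. So we may take $H\equiv M=(d+1)\alpha$, $k=1$ and $\delta=0$. The variable $G_\tau^F$ involves only $d$-simplices having at least $d$ vertices in $\tau$. If $d\ge2$ and $\tau,\tau'$ are disjoint, no $d$-simplex has $d$ vertices in each, so $G_\tau^F$ and $G_{\tau'}^{F'}$ are independent. If $d=1$, they are independent given that $\bfb_\eta=(0,0)$ for the four edges $\eta$ joining $\tau$ to $\tau'$. This event has probability at least $1-8p$, so Lemma~\ref{lem:cond} below shows that $\rho=48pM^4$ is admissible in all cases. Theorem~\ref{thm:main} now gives $d_W(Z,\cN)=O(\alpha^{7/2}n^{-1/2}+\alpha^4n^{-d/2})$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We use two standard inequalities, valid for any integrable $Z$ (see \cite[Lemma~2.4]{CGS} and \cite[Proposition~1.2]{Ro11}):
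\begin{equation}\label{eq:textbook}
d_W(Z,\cN)\le\sup_\varphi|\E[\varphi'(Z)-Z\varphi(Z)]|
\quad\text{and}\quad
d_K(Z,\cN)\le d_W(Z,\cN)^{1/2}.
\end{equation}
The supremum is over bounded differentiable $\varphi$ such that $|\varphi'|\le1$ and $\varphi'$ is $2$-Lipschitz.

\subsection{Proof of Theorem~\ref{thm:main}}

Order $I$ arbitrarily, let $F_\tau\coloneqq\{\eta\in I:\eta<\tau\}$, and define
\[
K_\tau\coloneqq f(\X^{F_\tau}+\tau)-f(\X^{F_\tau\cup\{\tau\}}),
\qquad
T\coloneqq p\sum_{\tau\in I}D_\tau f(\X)K_\tau.
\]
By \eqref{eq:lip} and \eqref{eq:ball}, for all $F\not\ni\tau$,
\begin{equation}\label{eq:dom}
|\Delta_\tau f(\X^F)|,\ |D_\tau f(\X^F)|,\ |L_\tau^F|,\ |\hat L_\tau^F|,\ |K_\tau|\ \le\ H_\tau.
\end{equation}
The dominating variables $H_\tau$ are independent of all the indicators. Adding the simplices of $\X$ one at a time shows also that $|f(\X)|$ is at most a constant plus $\sum_\tau H_\tau$, so $f(\X)\in L^2$.

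\begin{lem}\label{lem:stein}
We have
\[
d_W(Z,\cN)\le\frac{\E|T-\E[T]|}{\sigma_n^2}+\frac{pNM^3}{\sigma_n^3}.
\]
\end{lem}

\begin{proof}
Let $g(\X)\in L^2$. Since $\X^I$ is an independent copy of $\X$, telescoping gives
\[
\cov(g(\X),f(\X))=\E[g(\X)(f(\X)-f(\X^I))]=\sum_\tau\E[g(\X)\Delta_\tau f(\X^{F_\tau})].
\]
Substitute $g(\X)=g(\X-\tau)+b_\tau D_\tau g(\X)$. The first part contributes zero, because exchanging $(b_\tau,w_\tau)$ with $(b'_\tau,w'_\tau)$ fixes $g(\X-\tau)$ and changes the sign of $\Delta_\tau f(\X^{F_\tau})$. For the second part, $\Delta_\tau f(\X^{F_\tau})=K_\tau$ when $b_\tau=1$, and neither $D_\tau g(\X)$ nor $K_\tau$ involves $b_\tau$. Therefore
\begin{equation}\label{eq:covid}
\cov(g(\X),f(\X))=p\sum_\tau\E[D_\tau g(\X)K_\tau].
\end{equation}
The choice $g=f$ gives $\E[T]=\sigma_n^2$.

Now take $g=\varphi((f-\E[f(\X)])/\sigma_n)$ with $\varphi$ as in \eqref{eq:textbook}. As $\X$ is one of the two complexes $\X\pm\tau$, Taylor's formula at $Z$ gives
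\[
|D_\tau g(\X)-\varphi'(Z)D_\tau f(\X)/\sigma_n|\le H_\tau^2/\sigma_n^2.
\]
The left-hand side of \eqref{eq:covid} equals $\sigma_n\E[Z\varphi(Z)]$, and so
\[
\bigl|\E[Z\varphi(Z)]-\E[\varphi'(Z)T]/\sigma_n^2\bigr|\le pNM^3/\sigma_n^3.
\]
Finally, $|\E[\varphi'(Z)(1-T/\sigma_n^2)]|\le\E|T-\E[T]|/\sigma_n^2$, and \eqref{eq:textbook} applies.
\end{proof}

The second lemma says that conditioning on a likely event changes a covariance only a little.

\begin{lem}\label{lem:cond}
Let $|U|\le\bar U$ and $|V|\le\bar V$ with $\bar U,\bar V\in L^2$, and let $E$ be an event of positive probability that is independent of $(\bar U,\bar V)$. Then
\[
|\cov(U,V)-\cov(U,V\mid E)|\le6\,\P(E^c)\|\bar U\|_2\|\bar V\|_2.
\]
\end{lem}

\begin{proof}
If $|Y|\le\bar Y$ with $\bar Y$ independent of $E$, then $|\E[Y\mid E]|\le\E[\bar Y]$ and
\[
|\E[Y]-\E[Y\mid E]|=\bigl|\E[Y\mathbf 1_{E^c}]-\P(E^c)\E[Y\mid E]\bigr|\le2\,\P(E^c)\E[\bar Y].
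\]
Taking $Y=UV$, $U$ and $V$ bounds the difference of the covariances by $\P(E^c)(2\E[\bar U\bar V]+4\E[\bar U]\E[\bar V])$. Now use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $pN\le n^d\lambda/(d+1)!$ and $d+12\le7(d+1)!$. By Lemma~\ref{lem:stein}, it therefore suffices to show that
\begin{equation}\label{eq:goal}
\E|T-\E[T]|\le(d+12)\,pN\,\Theta^{1/2}.
\end{equation}
If $n<2d+2$, this follows from $\E|T|\le pNM^2\le pN(n\Theta)^{1/2}$. So assume $n\ge2d+2$, in which case every $\tau\in I$ is disjoint from some $\tau'\in I$. We compare $T$ with
\[
S\coloneqq p\sum_\tau G_\tau,\qquad G_\tau\coloneqq G_\tau^{F_\tau}.
\]

\emph{Step 1: localization.}
Let $R_\tau^F\coloneqq D_\tau f(\X^F)-\hat L_\tau^F$. This is a fixed function of $(\X^F-\tau,w_\tau)$, so it is independent of $\bfb_\tau$ and its law does not depend on $F$. Moreover, $R_\tau^\emptyset=\Delta_\tau f(\X)-L_\tau^\emptyset$ on $\{\bfb_\tau=(1,0)\}$. Averaging over $b_{\tau'}$ in either (R) or (A) thus gives $\E[(R_\tau^F)^2]\le\delta$. Now
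\[
D_\tau f(\X)K_\tau-G_\tau
=D_\tau f(\X)\bigl(K_\tau-D_\tau f(\X^{F_\tau})\bigr)
+D_\tau f(\X)R_\tau^{F_\tau}+R_\tau^\emptyset\hat L_\tau^{F_\tau},
\]
and $|K_\tau-D_\tau f(\X^{F_\tau})|=|f(\X^{F_\tau}-\tau)-f(\X^{F_\tau\cup\{\tau\}})|\le b'_\tau H_\tau$. By \eqref{eq:dom} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:loc}
\E|T-S|\le pN\,(pM^2+2M\delta^{1/2}).
\end{equation}

\emph{Step 2: disjoint simplices.}
We claim that
\begin{equation}\label{eq:disj}
\cov(G_\tau,G_{\tau'})\le\rho+48pM^4\qquad\text{if }\tau\cap\tau'=\emptyset.
\end{equation}
The sets $F\coloneqq F_\tau\setminus\{\tau'\}$ and $F'\coloneqq F_{\tau'}\setminus\{\tau\}$ contain neither $\tau$ nor $\tau'$. Let $E\coloneqq\{\bfb_\tau=\bfb_{\tau'}=(0,0)\}$, so that $\P(E^c)\le4p$. On $E$, resampling $\tau$ or $\tau'$ has no effect, and hence $(G_\tau,G_{\tau'})=(G_\tau^F,G_{\tau'}^{F'})$. Lemma~\ref{lem:cond}, with $\bar U=H_\tau^2$ and $\bar V=H_{\tau'}^2$, gives
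\begin{equation}\label{eq:condcov}
\cov(G_\tau,G_{\tau'})\le\cov(G_\tau^F,G_{\tau'}^{F'}\mid E)+24pM^4.
\end{equation}
Under (A), a second application of Lemma~\ref{lem:cond} removes the conditioning and proves \eqref{eq:disj}.

Under (R), compare $E$ with $E'\coloneqq\{\bfb_\tau=\bfb_{\tau'}=(0,1)\}$. On both events, the complexes $\X$, $\X^F$ and $\X^{F'}$ contain neither $\tau$ nor $\tau'$, and are built in the same way from the variables indexed by $I\setminus\{\tau,\tau'\}$. On $E$, the variable $\hat L_\tau^F$ is the increment of $f(B_k(\tau,\cdot))$ when $\tau$ is inserted into $\X^F$ with weight $w_\tau$. On $E'$, the variable $-L_\tau^F$ is the same increment with weight $w'_\tau$. The other three factors correspond in the same way, and the signs cancel in each product. The pairs $(w_\tau,w_{\tau'})$ and $(w'_\tau,w'_{\tau'})$ have the same law and are independent of all the other variables. Hence the law of $(G_\tau^F,G_{\tau'}^{F'})$ given $E$ is the law of $(V_\tau^F,V_{\tau'}^{F'})$ given $E'$. In particular,
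\[
\cov(G_\tau^F,G_{\tau'}^{F'}\mid E)=\cov(V_\tau^F,V_{\tau'}^{F'}\mid E')\le\rho,
\]
and \eqref{eq:disj} follows from \eqref{eq:condcov}.

\emph{Step 3: summation.}
A given vertex lies in a fraction $(d+1)/n$ of the $d$-simplices. So at most $(d+1)^2N^2/n$ ordered pairs $(\tau,\tau')$ intersect, including those with $\tau=\tau'$. For these pairs, $\cov(G_\tau,G_{\tau'})\le M^4$ by \eqref{eq:dom}. Using \eqref{eq:disj} for the other pairs and $p=\lambda/n$, we obtain
\[
\var(S)\le(pN)^2\bigl(\rho+48pM^4+(d+1)^2M^4/n\bigr)\le(d+6)^2(pN)^2\Theta.
\]
Since $p\le p^{1/2}$, \eqref{eq:loc} gives $\E|T-S|\le3pN\Theta^{1/2}$. Now \eqref{eq:goal} follows from
\[
\E|T-\E[T]|\le2\,\E|T-S|+\var(S)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:K}}

By \eqref{eq:dom}, the conditional expectations in (R) and (A) are at most $4M^2$. We may therefore apply Theorem~\ref{thm:main} with $\delta$ replaced by $\min\{\delta,4M^2\}\le2M\delta^{1/2}$. As $M\le J^{1/6}$, we then have
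\[
\lambda^2\Theta\le2\Bigl[(J^{1/2}\delta^{1/2}+\rho)\lambda^2+J^{2/3}\,\frac{\lambda^2+\lambda^3}n\Bigr].
\]
The second inequality in \eqref{eq:textbook}, together with \eqref{eq:main}, gives
\[
d_K(Z,\cN)\le7^{1/2}\Bigl(\frac{n^d}{\sigma_n^2}\Bigr)^{1/2}(\lambda^2\Theta)^{1/4}
+\Bigl(\frac{n^d\lambda J^{1/2}}{\sigma_n^3}\Bigr)^{1/2}.
\]
The last term is the last term of \eqref{eq:K}, and $7^{1/2}\,2^{1/4}<4$. \qed

\end{document}
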